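\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,enumerate}

\title{Ergodic models and central limit theorems in linear dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{47A16, 37A05, 37A30, 60F05}
\keywords{linear dynamics, ergodic operators, universal operators, unimodular eigenvectors, central limit theorem}

\newcommand{\veps}{\varepsilon}
\def\RR{\mathbb R}
\def\ZZ{\mathbb Z}
\def\TT{\mathbb T}
\def\CC{\mathbb C}
\def\PP{\mathbb P}
\def\LH{\mathfrak L(H)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newtheorem*{Fact1}{Fact 1}
\newtheorem*{Fact2}{Fact 2}
\newtheorem*{ThmA}{Theorem A}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\begin{abstract}
Given an operator $T$ on a Hilbert space, we determine all the invertible ergodic systems which $T$ realizes through an invariant measure with full support and finite second moment. For this class of measures, we deduce spectral characterizations of ergodicity and of universality in the sense of Glasner and Weiss. We also characterize the operators having a Gaussian measure for which smooth functions satisfy the central limit theorem. Finally, with no assumption on moments, we show that neither ergodicity nor the central limit theorem implies the existence of a nonatomic weakly mixing measure.
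\end{abstract}

\maketitle

\section{Introduction}

A bounded operator $T$ on a complex separable Hilbert space $H$ becomes a measure-preserving system as soon as one chooses a $T$-invariant Borel probability measure $\mu$. The basic problem in the ergodic theory of operators, going back to Flytzanis \cite{Fly95}, is to read from $T$ which systems $(H,\mu,T)$ can be obtained in this way. Let us call $\mu$ \emph{admissible} if it is $T$-invariant, if it has full support and if $\int\|x\|^2d\mu<+\infty$. For Gaussian measures, one has the following theorem of Bayart and Grivaux (\cite{BG06}, \cite{BG07}), which we quote in the form given in \cite{BM16}.

\begin{theorem}\label{THMBG}
An operator $T\in\LH$ has an ergodic Gaussian measure with full support if and only if, for every countable subset $D$ of the unit circle $\TT$, the spaces $\ker(T-\lambda)$, $\lambda\in\TT\setminus D$, span a dense subspace of $H$. Such a measure is weakly mixing.
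\end{theorem}

Strong mixing is characterized in a similar way in \cite{BM16}. In three other directions, the known conditions are not characterizations.

The first one is ergodicity itself. Grivaux, Matheron and Menet \cite{GMM21} found operators which have an ergodic measure with full support and only countably many unimodular eigenvalues. So the condition of Theorem \ref{THMBG} is not the right one for general measures.

The second one is universality. Glasner and Weiss \cite{GW15} constructed one operator which realizes all invertible nonatomic ergodic systems, with measures of full support. Following Grivaux \cite{Gri17}, we call $T$ \emph{$2$-universal} (for invertible systems) when this can be done with admissible measures. Sufficient conditions and necessary conditions are given in \cite{Gri17}. Zhao \cite{Zha26} has shown that any nonempty proper open subset of $\TT$ is the unimodular point spectrum of a $2$-universal operator.

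The third one concerns limit theorems. After the work of Devinck \cite{Dev13} on correlations, Bayart \cite{Bay13} proved a central limit theorem for large spaces of analytic functions. He used the measures of \cite{MP13} and a quantitative form of the Frequent Hypercyclicity Criterion, and he asked what happens for the Gaussian measures of Theorem \ref{THMBG}.

\medskip

In this paper, we solve the realization problem for admissible measures, for every operator and every invertible ergodic system. Let $P_\lambda$ be the orthogonal projection onto $\ker(T-\lambda)$ and let $\varphi_y(\lambda)=\|P_\lambda y\|$. The answer has the following form:
\begin{quote}
An ergodic system with Koopman operator $U$ has a factor $(H,\mu,T)$ with $\mu$ admissible if and only if none of the operators $\varphi_y(U)$, $y\neq0$, is Hilbert--Schmidt. The factor map can be made an isomorphism if and only if, in addition, the system has generators whose spectra fit into the eigenspaces of $T$.
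\end{quote}
It follows that $T$ has an ergodic admissible measure exactly when $\sum_{\lambda\in\TT}\|P_\lambda y\|^2=+\infty$ for all $y\ne0$, and that $T$ is $2$-universal exactly when each set $\{\varphi_y>0\}$, $y\neq0$, contains an arc. We also show that the conclusion of Bayart's central limit theorem holds for some admissible Gaussian measure exactly when each of these sets has positive Lebesgue measure.

The second moment cannot be dropped from the first two statements. Steenbeck has constructed a Hilbert space operator with a nontrivial invariant measure and no eigenvalue, and Zhao has obtained ergodic and even universal examples (see \cite{Zha26} for both). In particular, a shortage of eigenvalues, as in \cite{GMM21}, does not by itself rule out weakly mixing measures. In the last part of the paper, we construct operators for which \emph{all} invariant measures can be controlled. One of them satisfies the central limit theorem and has no weakly mixing measure except point masses. Another one has an ergodic measure with full support, and all its ergodic measures other than $\delta_0$ are isomorphic to the dyadic odometer. To our knowledge, it was not known that ergodicity and weak mixing are different properties of operators. Precise statements are given in Section \ref{SECRES}.

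\medskip

\noindent{\bf Notations.} Hilbert spaces are complex and separable, $H\neq\{0\}$, and the inner product is linear in the first variable. Measures on $H$ are Borel probability measures. A Gaussian measure is the law of a series $\sum g_nx_n$, where $\sum\|x_n\|^2<+\infty$ and the $g_n$ are independent standard complex Gaussian variables; its support is the closed span of the $x_n$. The value of the constant $C$ may vary from one occurrence to the next.

\section{Linear models - Results and examples}\label{SECRES}

\subsection{The spectral data}
Let $T\in\LH$. For $\lambda\in\TT$ and $y\in H$, we set
$$d(\lambda)=\dim\ker(T-\lambda),\qquad \varphi_y(\lambda)=\|P_\lambda y\|,\qquad \Lambda_y=\{\lambda\in\TT;\ \varphi_y(\lambda)>0\}.$$
The projection $P_\lambda$ is the decreasing strong limit of $\big(I+n(T-\lambda)^*(T-\lambda)\big)^{-1}$. Hence $\lambda\mapsto P_\lambda y$ is Borel and $\varphi_y$ is upper semicontinuous. The condition of Theorem \ref{THMBG} means that $\Lambda_y$ is uncountable for all $y\neq0$.

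By a \emph{system} we mean an invertible measure-preserving transformation $S$ of a standard probability space $(\Omega,\PP)$. Its Koopman operator is $Uf=f\circ S$. The spectral measure $\sigma_f$ of $f\in L^2(\Omega)$ is defined by $\|\psi(U)f\|_2^2=\int|\psi|^2d\sigma_f$ for bounded Borel functions $\psi$. We denote by $\sigma$ a measure of maximal spectral type, by $\sigma_c$ its continuous part and by $e(S)$ the set of its atoms, that is, of the eigenvalues of $U$. A family of functions $(f_k)$ is \emph{generating} if the functions $f_k\circ S^n$, $n\in\ZZ$, generate the $\sigma$-algebra of $\Omega$ modulo null sets.

\subsection{The main result}

\begin{theorem}\label{THMMAIN}
Let $T\in\LH$ and let $S$ be an ergodic system.
\begin{enumerate}[(a)]
\item There is an admissible measure $\mu$ such that $(H,\mu,T)$ is a factor of $S$ if and only if, for every $y\neq0$,
\begin{equation}\label{EQC}
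\sigma_c(\Lambda_y)>0\quad\textrm{or}\quad\sum_{\lambda\in e(S)}\|P_\lambda y\|^2=+\infty.
\end{equation}
\item There is an admissible measure $\mu$ such that $(H,\mu,T)$ is isomorphic to $S$ if and only if \eqref{EQC} holds for every $y\neq 0$ and there is a generating sequence $(f_k)_{k\geq1}$ in $L^2(\Omega)$ such that $\sigma_{f_k}$ is carried by $\{d\geq k\}$ for all $k$.
\end{enumerate}
\end{theorem}

Some of the $f_k$ may be zero. Since the eigenvalues of $U$ are simple, \eqref{EQC} says that $\varphi_y(U)$ is not Hilbert--Schmidt. We postpone the proof to Section \ref{SECPROOF} and first draw two consequences.

\subsection{Ergodic operators and universal operators}

\begin{theorem}\label{THMERG}
An operator $T\in\LH$ has an ergodic admissible measure if and only if
$$\sum_{\lambda\in\TT}\|P_\lambda y\|^2=+\infty\quad\textrm{for every }y\neq0.$$
The measure can then be chosen with discrete spectrum.
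\end{theorem}

\begin{proof}
If $\mu$ is ergodic and admissible, we apply Theorem \ref{THMMAIN}(a) to the natural extension of $(H,\mu,T)$. Both alternatives in \eqref{EQC} make the sum infinite, the first one because $\Lambda_y$ is then uncountable.

Conversely, for each $n$, the open sets $\{y;\ \sum_{\lambda\in F}\|P_\lambda y\|^2>n\}$, with $F\subset\TT$ finite, cover $H\setminus\{0\}$. Extracting countable subcovers, we find a countable subgroup $\Gamma$ of $\TT$ such that $\sum_{\lambda\in\Gamma}\|P_\lambda y\|^2=+\infty$ for all $y\ne0$. We apply Theorem \ref{THMMAIN}(a) to the ergodic group rotation whose group of eigenvalues is $\Gamma$.
\end{proof}

For universality we need the following lemma, which is proved in Section \ref{SECGEN}.

\begin{lemma}\label{LEMGEN}
Let $S$ be a nonatomic ergodic system and let $I\subset\TT$ be a nontrivial arc. There is a generating function $f\in L^2(\Omega)$ whose spectral measure is carried by $I$.
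\end{lemma}

\begin{theorem}\label{THMUNIV}
For $T\in\LH$, the following are equivalent:
\begin{enumerate}[(i)]
\item every nonatomic ergodic system is isomorphic to $(H,\mu,T)$ for some admissible $\mu$;
\item every irrational rotation has a factor $(H,\mu,T)$ with $\mu$ admissible;
\item for every $y\neq0$, the set $\Lambda_y$ has nonempty interior.
\end{enumerate}
\end{theorem}

\begin{proof}
The set $\Lambda_y$ is the union of the closed sets $\{\varphi_y\geq1/j\}$. So either it is meager, or $\varphi_y$ is bounded below by a positive constant on an arc.

Clearly (i) implies (ii). If (iii) fails, some $\Lambda_y$, $y\ne0$, is meager, and so are its preimages under the maps $\alpha\mapsto\alpha^n$, $n\neq0$. Choose $\alpha\in\TT$ outside these preimages and not a root of unity. The rotation by $\alpha$ violates \eqref{EQC}, so (ii) fails.

Assume (iii) and let $S$ be nonatomic and ergodic. By Lemma \ref{LEMGEN}, $\sigma$ charges every arc. Hence each arc either has positive $\sigma_c$-measure or contains infinitely many points of $e(S)$. Since $\varphi_y$ is bounded below on an arc, \eqref{EQC} holds. Moreover $\{d\geq1\}$ contains an arc. We apply Theorem \ref{THMMAIN}(b) with $f_1$ given by Lemma \ref{LEMGEN} and $f_k=0$ for $k\geq2$.
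\end{proof}

\subsection{Central limit theorems}
Let $\mathcal C$ be the space of functions $f:H\to\RR$ of class $C^2$ (in the real sense) such that $\|D^2f(x)\|\leq Ce^{C\|x\|}$ for some $C$. It contains the polynomials and all the spaces $E_\omega$ of \cite{Bay13}. We say that $f$ \emph{satisfies the CLT} if
$$Z_n(f)=\frac1{\sqrt n}\sum_{j=0}^{n-1}\Big(f\circ T^j-\int fd\mu\Big)$$
converges in distribution to a centered Gaussian law, possibly degenerate.

\begin{theorem}\label{THMGAUSS}
For $T\in\LH$, the following are equivalent:
\begin{enumerate}[(i)]
\item for every $y\neq0$, the set $\Lambda_y$ has positive Lebesgue measure;
\item $(H,\mu,T)$ is a factor of a Bernoulli shift for some admissible $\mu$;
\item there is an admissible Gaussian measure for which every $f\in\mathcal C$ satisfies the CLT;
\item there is an admissible Gaussian measure for which every function $|\langle\cdot,y\rangle|^2$ satisfies the CLT.
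\end{enumerate}
\end{theorem}

For non-Gaussian measures, the central limit theorem requires no mixing at all. Recall that the \emph{odometer} is the map $\omega\mapsto\omega+1$ on the group $\ZZ_2$ of dyadic integers, with its Haar measure.

\begin{theorem}\label{THMCLT}
There exist an invertible operator $T$ on a Hilbert space $H$, a unit vector $e\in H$ and an ergodic admissible measure $\mu$ such that:
\begin{enumerate}[(a)]
\item $\mathcal C\subset L^2(\mu)$ and every $f\in\mathcal C$ satisfies the CLT, with variance
$$\Big(\int Df(x)(e)\,d\mu(x)\Big)^2+\Big(\int Df(x)(ie)\,d\mu(x)\Big)^2;$$
\item for every ergodic $T$-invariant measure $\nu$, the system $(H,\nu,T)$ is a factor of the odometer.
\end{enumerate}
In particular, the only weakly mixing measures for $T$ are point masses.
\end{theorem}

Nothing is assumed in (b) about the support or the moments of $\nu$. If we give up the second moment of $\mu$, we reach the opposite extreme to universality.

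\begin{theorem}\label{THMUNIQUE}
There is an invertible operator on a Hilbert space which has an ergodic measure with full support, and all of whose ergodic measures other than $\delta_0$ give systems isomorphic to the odometer.
\end{theorem}

\subsection{Examples}

\begin{example}
Suppose that $T\in\LH$ satisfies the Frequent Hypercyclicity Criterion. Thus, for $x$ in a dense set, there is a sequence $(x_n)_{n\in\ZZ}$ with $x_0=x$, $Tx_n=x_{n+1}$ and $\sum x_n$ unconditionally convergent. Then $E(\lambda)=\sum\lambda^{-n}x_n$ belongs to $\ker(T-\lambda)$, and $\langle E(\cdot),y\rangle$ is a continuous function with mean $\langle x,y\rangle$. Hence every $\Lambda_y$, $y\neq0$, contains an arc, and $T$ is $2$-universal.
\end{example}

\begin{example}
Let $\Lambda\subset\TT\setminus\{1\}$ be a perfect compact set. There is a Hilbert space operator $T_\Lambda$ with point spectrum $\Lambda$ which has a continuous eigenvector field on $\Lambda$ with dense span (see the introduction of \cite{BM16}). Each $\Lambda_y$, $y\neq0$, is contained in $\Lambda$ and contains a nonempty relatively open subset of $\Lambda$. So Theorem \ref{THMBG} always applies.

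If $\Lambda$ has measure zero, then for every admissible Gaussian measure some quadratic polynomial fails the CLT. The question of \cite[Section 4.2]{Bay13} therefore has a negative answer if the space of functions is required to contain the polynomials. If $\Lambda$ is nowhere dense and all its nonempty relatively open subsets have positive measure, then Theorem \ref{THMGAUSS}(iii) holds, but $T_\Lambda$ is not $2$-universal.
\end{example}

\section{Linear models - The proofs}\label{SECPROOF}

\subsection{How to describe the factor maps}\label{SECFACTOR}
Let $S$ be a system and let
$$\mathcal E=\{\Phi\in L^2(\Omega;H);\ \Phi\circ S=T\Phi\}.$$
The factors $(H,\mu,T)$ of $S$ with finite second moment are given by the laws of the elements of $\mathcal E$. By the spectral theorem, there is a unitary map $f\mapsto\hat f$ from $L^2(\Omega)$ onto a space $L^2(\Sigma)$ which turns $U$ into the multiplication by a function $\zeta:\Sigma\to\TT$. The preimage under $\zeta$ of a $\sigma$-null set is null. We tensor this map with the identity of $H$. Then
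\begin{equation}\label{EQE}
\Phi\in\mathcal E\iff\hat\Phi(s)\in\ker\big(T-\zeta(s)\big)\textrm{ for almost every }s\in\Sigma.
\end{equation}
This is a form of the basic observation of \cite{Fly95}. For $\Phi\in\mathcal E$, it gives $|\langle\hat\Phi,y\rangle|\leq(\varphi_y\circ\zeta)\|\hat\Phi\|$, so that
\begin{equation}\label{EQRANGE}
\langle\Phi,y\rangle=\varphi_y(U)g\quad\textrm{for some }g\in L^2(\Omega).
\end{equation}
Ergodicity has not been used so far.

We call \emph{field} a bounded Borel map $w:\TT\to H$ with $Tw(\lambda)=\lambda w(\lambda)$. For $f\in L^2(\Omega)$, we denote by $w(U)f$ the element of $\mathcal E$ whose transform is $\hat f\cdot(w\circ\zeta)$. Thus $\langle w(U)f,y\rangle=\langle w,y\rangle(U)f$. Let $(e_i)$ be an orthonormal basis of $H$. The Gram--Schmidt process, applied to $(P_\lambda e_i)_i$, gives fields $v_1,v_2,\dots$ such that $(v_k(\lambda))_{k\leq d(\lambda)}$ is an orthonormal basis of $\ker(T-\lambda)$ and $v_k(\lambda)=0$ for $k>d(\lambda)$.

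\subsection{The conditions are necessary}
Let $S$ be ergodic and let $\Phi\in\mathcal E$. The normalized eigenfunctions $\chi_\lambda$, $\lambda\in e(S)$, have modulus one. If \eqref{EQC} fails for some $y\neq0$, then \eqref{EQRANGE} reads
$$\langle\Phi,y\rangle=\sum_{\lambda\in e(S)}\varphi_y(\lambda)\langle g,\chi_\lambda\rangle\chi_\lambda.$$
By the Cauchy--Schwarz inequality this function is bounded, so the law of $\Phi$ does not have full support.

Next, define $f_k$ by $\hat f_k=\langle\hat\Phi,v_k\circ\zeta\rangle$. Its spectral measure is carried by $\{d\geq k\}$, and $\Phi=\sum_kv_k(U)f_k$ by \eqref{EQE}. Hence $\Phi$ is measurable with respect to the functions $f_k\circ S^n$. If $\Phi$ is an isomorphism, then $(f_k)$ is generating.

\subsection{The measure on $H$}
Assume now that $S$ is ergodic and that \eqref{EQC} holds for all $y\neq0$. Let $(f_k)$ be a sequence such that $\sigma_{f_k}$ is carried by $\{d\geq k\}$. For (a) we take $f_k=0$, and for (b) we take the given generating sequence.

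We may assume that $\sigma_{f_1}$ is equivalent to the restriction of $\sigma$ to $\{d\geq1\}$. Indeed, let $\sigma_g=\sigma$, let $B$ be the part of $\{d\geq1\}$ where $d\sigma_{f_1}/d\sigma$ vanishes, and replace $f_1$ by $f_1+\mathbf 1_B(U)g$. The old function is a spectral projection of the new one, so a generating sequence remains generating.

Let $\mathcal F\subset\mathcal E$ be the closure of the space of finite sums $\sum_{k\leq n}w_k(U)f_k$, where the $w_k$ are fields. It is stable under composition with $S^{\pm1}$. We show that a generic element of $\mathcal F$ has the required properties. Baire's theorem was already used to produce ergodic measures with full support in \cite{GM14}, and a sufficient condition involving linear combinations of eigenvectors underlies the examples of \cite{GMM21}. Here a duality argument gives the exact condition.

We write $\operatorname{supp}\Phi$ for the support of the law of $\Phi$. Ergodicity enters through the following remark. Let $x\in\operatorname{supp}\Phi$, $x'\in\operatorname{supp}\Phi'$ and $\veps>0$. For some $n$, the sets $\{\|\Phi-x\|<\veps/2\}$ and $S^{-n}\{\|\Phi'-x'\|<\veps/2\}$ meet in positive measure, whence
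\begin{equation}\label{EQSUM}
\PP\big(\|\Phi+\Phi'\circ S^n-(x+x')\|<\veps\big)>0.
\end{equation}

\begin{lemma}\label{LEMDENSE}
For every $\delta>0$, the union of the sets $\operatorname{supp}\Phi$, where $\Phi\in\mathcal F$ and $\|\Phi\|_2\leq\delta$, is dense in $H$.
\end{lemma}

\begin{proof}
By homogeneity, we take $\delta=1$. The closure $K$ of this union is balanced. It is convex, by \eqref{EQSUM} applied to $t\Phi$ and $(1-t)\Phi'$. If $K\neq H$, the Hahn--Banach theorem gives $y\neq0$ with $|\langle x,y\rangle|\leq1$ on $K$. Thus
$$\|\langle\Phi,y\rangle\|_\infty\leq\|\Phi\|_2\quad\textrm{for all }\Phi\in\mathcal F.$$
Let $w(\lambda)=P_\lambda y/\varphi_y(\lambda)$ on $\Lambda_y$ and $w=0$ elsewhere. Let $V$ be the closure of the set of functions $\psi(U)f_1$, with $\psi$ bounded and Borel. For $g\in V$, we have $w(U)g\in\mathcal F$ and $\langle w(U)g,y\rangle=\varphi_y(U)g$. Hence $\|\varphi_y(U)g\|_\infty\leq\|g\|_2$.

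Let $g_1,\dots,g_n\in V$ be orthonormal. We apply this bound to a countable dense set of unit vectors of their span, and we get $\sum_i|\varphi_y(U)g_i|^2\leq1$ almost everywhere. Integrating, we see that $\varphi_y(U)$ is Hilbert--Schmidt on $V$. Since $\varphi_y$ vanishes outside $\{d\geq 1\}$, the multiplication by $\varphi_y$ is Hilbert--Schmidt on $L^2(\sigma)$. So $\varphi_y=0$ $\sigma_c$-almost everywhere and $\varphi_y$ is square summable on $e(S)$. This contradicts \eqref{EQC}.
\end{proof}

\begin{lemma}\label{LEMSUPP}
For every open ball $B\subset H$, the set $\{\Phi\in\mathcal F;\ \PP(\Phi\in B)>0\}$ is open and dense in $\mathcal F$.
\end{lemma}

\begin{proof}
It is open because convergence in $L^2$ implies convergence in law. Let $\Phi\in\mathcal F$, $x\in\operatorname{supp}\Phi$ and $\delta>0$. Lemma \ref{LEMDENSE} gives $\Phi'\in\mathcal F$ and $x'\in\operatorname{supp}\Phi'$ with $\|\Phi'\|_2\leq\delta$ and $x+x'\in B$. We conclude by \eqref{EQSUM}.
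\end{proof}

\begin{lemma}\label{LEMINJ}
Let $k\geq1$, $m\in\ZZ$ and $\veps>0$. The set of all $\Phi\in\mathcal F$ such that $\|\langle\Phi,y\rangle-U^mf_k\|_2<\veps$ for some $y\in H$ is open and dense in $\mathcal F$.
\end{lemma}

\begin{proof}
It is a union of open sets. To prove density, we start from $\Phi=\sum_{j\leq n}w_j(U)f_j$ with $n\geq k$. For a fixed $\lambda$, the vectors
$$w_j(\lambda)+tv_j(\lambda),\qquad j\leq\min(n,d(\lambda)),$$
are linearly independent unless $-t$ is an eigenvalue of the matrix $(\langle w_j(\lambda),v_i(\lambda)\rangle)$. By Fubini's theorem, there are arbitrarily small $t>0$ for which they are independent for $\sigma$-almost every $\lambda$. Let $J$ be a short open arc whose center is not in $e(S)$, and set
$$w'_j=\mathbf 1_{\TT\setminus J}\,(w_j+tv_j),\qquad \Phi'=\sum_{j\leq n}w_j'(U)f_j.$$
If $t$ and $J$ are small, then $\Phi'$ is close to $\Phi$ and $\|\mathbf 1_J(U)f_k\|_2<\veps$.

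Let $W$ be the closure of $\{\langle\Phi',y\rangle;\ y\in H\}$. It is $U$-invariant, since $U\langle\Phi',y\rangle=\langle\Phi',T^*y\rangle$. Its elements have spectral measures carried by $\TT\setminus J$, where $1/\lambda$ is a uniform limit of polynomials by Runge's theorem. So $W$ reduces $U$. Let $Q$ be the orthogonal projection onto $W^\perp$. It commutes with the functions of $U$, hence $\sum_jw'_j(U)Qf_j=0$, that is,
$$\sum_{j\leq n}\widehat{Qf_j}(s)\,w'_j(\zeta(s))=0\quad\textrm{for almost every }s.$$
By linear independence, $\widehat{Qf_k}$ vanishes where $\zeta\notin J$ and $d\circ\zeta\geq k$. It also vanishes where $d\circ\zeta<k$, by the assumption on $\sigma_{f_k}$. Therefore $\|QU^mf_k\|_2=\|Q\mathbf 1_J(U)f_k\|_2<\veps$.
\end{proof}

By Baire's theorem, there is $\Phi\in\mathcal F$ whose law $\mu$ has full support and such that all the functions $f_k\circ S^m$ are measurable with respect to $\Phi$. The measure $\mu$ is admissible and $(H,\mu,T)$ is a factor of $S$. If $(f_k)$ is generating, then $\Phi$ generates the $\sigma$-algebra of the standard space $\Omega$, so it is an isomorphism. Theorem \ref{THMMAIN} is proved.

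\subsection{A generator with small spectrum}\label{SECGEN}
We prove Lemma \ref{LEMGEN}. The idea of coding orbits by band-limited signals is familiar in mean dimension theory, see \cite{GT20}. It is enough to establish the following claim.

\emph{Given a measurable set $A$, $\veps>0$ and open arcs $J,J'$, there are $g,g'\in L^2(\Omega)$, with spectral measures carried by $J$ and $J'$, such that $A$ coincides up to measure $4\veps$ with a set of the factor generated by $g$ and $g'$.}

Indeed, we apply the claim to a dense sequence of sets, each repeated infinitely often, with $\veps\to0$ and with pairwise disjoint arcs contained in $I$. We let $f$ be a convergent series of all the resulting functions, with nonzero coefficients. Each term is a spectral projection of $f$, so $f$ is generating.

Let $\alpha,\alpha'$ be the centers of $J,J'$, and let $N\geq 2$ be such that both arcs have length greater than $4\pi/N$. For $t\in\ZZ$ and $r>0$, we set
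$$\kappa(t)=\Big(\frac{\sin(\pi t/N)}{\pi t/N}\Big)^2,\quad\kappa(0)=1,\qquad\eta(r)=\sum_{|t|\geq r}\kappa(t).$$
The sequence $\kappa$ is summable, it vanishes on $N\ZZ\setminus\{0\}$, and $c=\sup_{t\neq0}\kappa(t)<1$. Moreover $\sum_t\kappa(t)e^{it\theta}$ is a triangle function supported in $|\theta|\leq2\pi/N$. So the spectral measure of $L_\alpha h=\sum_t\kappa(t)\alpha^{-t}h\circ S^t$ is carried by $J$ for every $h\in L^2(\Omega)$, and similarly for $\alpha'$ and $J'$.

Let $M$ be large and let $B,SB,\dots,S^{MN-1}B$ be a Rokhlin tower of measure greater than $1-\veps$. Let $h=\sum_{i<N}2^i\,\mathbf 1_A\circ S^i$ on $\bigcup_{j<M}S^{jN}B$ and $h=0$ elsewhere. We take $g=L_\alpha h$ and $g'=L_{\alpha'}\mathbf 1_B$.

Two visits to $B$ are at least $MN$ apart. Hence $|g'|\geq1-\eta(MN/2)$ on $B$ and $|g'|\leq c+\eta(MN/2)$ outside $B$. For large $M$, all the levels of the tower therefore belong to the factor generated by $g'$. Now let $\omega\in S^{jN}B$ with $\veps M\leq j\leq(1-\veps)M$. For $0<|t|<\veps MN$, either $\kappa(t)=0$ or $h(S^t\omega)=0$. So
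$$|g(\omega)-h(\omega)|\leq2^N\eta(\veps MN)<1/2$$
for large $M$. As $h$ is integer-valued, $g$ determines $h$ on this level. Hence $A\cap S^{jN+i}B$ belongs to the factor generated by $g,g'$ for these $j$ and for $0\leq i<N$. For large $M$, these levels have total measure at least $1-4\veps$, which proves the claim.

\subsection{The central limit theorem for Gaussian measures}
We prove Theorem \ref{THMGAUSS}. We shall use the vector-valued form of the theorem of Breuer and Major, due to Arcones \cite[Theorem 4]{Arc94}.

\begin{ThmA}
Let $(\xi_j)$ be a centered stationary Gaussian sequence in $\RR^d$ with square summable covariances. Let $p$ be a function such that $p(\xi_0)$ is square integrable and orthogonal to the affine functions of $\xi_0$. Then $n^{-1/2}\sum_{j<n}p(\xi_j)$ converges in distribution to a centered Gaussian law.
\end{ThmA}

For a Bernoulli shift, $e(S)=\{1\}$ and $\sigma_c$ is equivalent to the Lebesgue measure. So (i) and (ii) are equivalent by Theorem \ref{THMMAIN}(a). Clearly (iii) implies (iv).

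Assume (iv) and let $y\neq0$. The spectral measure $\sigma_y$ of the process $\langle T^jx,y\rangle$ is nonzero. By \eqref{EQRANGE}, applied to the natural extension, it is carried by $\Lambda_y$. For $f=|\langle\cdot,y\rangle|^2$, Wick's formula gives
$$\|Z_n(f)\|_2^2=\sum_{|j|<n}\Big(1-\frac{|j|}n\Big)|\hat\sigma_y(j)|^2.$$
The $L^2$ and $L^4$ norms are equivalent on Gaussian polynomials of degree at most two. By the Paley--Zygmund inequality, the tight sequence $(Z_n(f))$ is thus bounded in $L^2$. Hence $\hat\sigma_y\in\ell^2(\ZZ)$ and $\sigma_y$ is absolutely continuous, which gives (i).

Assume (i). With $d\lambda$ the normalized Lebesgue measure, we set
$$w_k(\lambda)=2^{-k}(\lambda-1)v_k(\lambda),\qquad x_{k,t}=\int_\TT\lambda^tw_k(\lambda)d\lambda\quad(k\geq1,\ t\in\ZZ).$$
Then $Tx_{k,t}=x_{k,t+1}$ and $\sum\|x_{k,t}\|^2<+\infty$. So the law $\mu$ of $\sum g_{k,t}x_{k,t}$ is an invariant Gaussian measure. If $y$ is orthogonal to all the $x_{k,t}$, then $\Lambda_y$ is null. Hence $\mu$ has full support. For $y_0,\dots,y_{n-1}\in H$, Parseval's identity and Bessel's inequality give
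$$\sum_{k,t}\Big|\sum_{j}\langle x_{k,t+j},y_j\rangle\Big|^2=\int_\TT\sum_k\Big|\Big\langle w_k(\lambda),\sum_j\bar\lambda^jy_j\Big\rangle\Big|^2d\lambda\leq\sum_j\|y_j\|^2.$$
Take $y_j=\nabla f(T^jx)$. The left-hand side is then the squared gradient of $\sum_{j<n}f\circ T^j$ with respect to the variables $g_{k,t}$. By the Gaussian Poincar\'e inequality,
\begin{equation}\label{EQPOINCARE}
\sup_n\|Z_n(f)\|_2^2\leq\int\|\nabla f\|^2d\mu\qquad(f\in\mathcal C).
\end{equation}

A real polynomial in finitely many coordinates satisfies the CLT. Indeed, the spectral densities of the coordinates are $O(|\lambda-1|^2)$. So the centered Birkhoff sums of its projection on the affine functions are bounded in $L^2$, and Theorem A applies to the remainder.

Let now $f\in\mathcal C$ and let $\pi_N$ be the projection on the first $N$ coordinates. By dominated convergence, $\nabla(f\circ\pi_N)\to\nabla f$ in $L^2(\mu;H)$. Polynomials are dense in the Sobolev space $W^{1,2}$ of a finite-dimensional Gaussian measure. By \eqref{EQPOINCARE}, the sequence $(Z_n(f))_n$ is therefore a uniform limit in $L^2$ of sequences converging in law to centered Gaussian variables. So $f$ satisfies the CLT.

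\section{Operators without mixing - The proofs}

In this section, $\PP$ is the Haar measure of $\ZZ_2$, $\Gamma$ is the group of roots of unity whose order is a power of two, and $\chi_\lambda(\omega)=\lambda^\omega$ for $\lambda\in\Gamma$.

\subsection{An extension theorem}
The following construction uses block triangular operators, in the spirit of \cite{Men17} and \cite{GMM21}. Its essential feature is (c): the weights are chosen so that any vector whose orbit comes back often to a ball has an expansion in eigenvectors.

\begin{proposition}\label{PROPEXT}
Let $A$ be an operator on a Hilbert space $K$, possibly zero, with spectrum contained in $\TT$. Let $\Phi_0:\ZZ_2\to K$ be continuous, with $\Phi_0(\omega+1)=A\Phi_0(\omega)$. There exist a Hilbert space $H\supset K$, an extension $T\in\LH$ of $A$ with spectrum in $\TT$, powers of two $q_1<q_2<\cdots$ and nonzero vectors $u_\lambda\in\ker(T-\lambda)$, $\lambda\in\Gamma$, with the following properties. Let $F_m$ be the set of $q_m$-th roots of unity which are not in $F_1\cup\dots\cup F_{m-1}$, let $\Psi_m=\sum_{\lambda\in F_m}\chi_\lambda u_\lambda$ and let $M_m=\sum_{j\leq m}\|\Psi_j\|_\infty$.
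\begin{enumerate}[(a)]
\item The function $W=\sum_m\|\Psi_m\|$ satisfies $\int e^{W^2}d\PP\leq2$, and $e^{mM_m}\|\Psi_m\|_1\leq2^{-m}q_m^{-1/2}$.
\item The law of $\Phi=\Phi_0+\sum_m\Psi_m$ has full support.
\item There is an invariant Borel set $Y\subset H$, containing all eigenvectors and of full measure for every invariant measure, such that
$$x=\Pi_0x+\sum_{m\geq1}\sum_{\lambda\in F_m}c_\lambda(x)u_\lambda\qquad(x\in Y).$$
Here $\Pi_0:Y\to K$ and $c_\lambda:Y\to\CC$ are pointwise limits of bounded linear maps, $\Pi_0T=A\Pi_0$ and $c_\lambda\circ T=\lambda c_\lambda$.
\item $\sum\|u_\lambda\|^2<+\infty$, and if $b\in\ell^2(\Gamma)$ satisfies $\sum b_\lambda u_\lambda=0$, then $b=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Starting from $H_0=K$, we construct orthogonal sums $H_m=H_{m-1}\oplus E_m$, with $E_m$ finite-dimensional. At each step we extend $T$ to $H_m$, keeping its spectrum in $\TT$, and we define a projection $R_m:H_m\to H_{m-1}$ which commutes with $T$. For $k\leq m$, we set $R_{k,m}=R_{k+1}\cdots R_m$, with $R_{m,m}=I$, and we let $\beta_m=1+\max_k\|R_{k,m}\|$. We also set $\Phi_m=\Phi_0+\Psi_1+\dots+\Psi_m$ and $L=\|A\|+3$.

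Step $m$ uses a target $y_m\in H_{m-1}$ and a number $\veps_m>0$, with $\veps_1=1/2$. We fix a dense sequence in each $H_k$ when this space appears, and we arrange that every term of these sequences is the target infinitely often.

\smallskip
\emph{Step $m$.} Write $\veps=\veps_m$, $\rho=1+1/m$ and $z=y_m-\Phi_{m-1}(0)$. The two-sided orbit of $z$ grows subexponentially, so there is $\ell\geq1$ with
$$\|T^{-\ell}z\|+\|T^{\ell+1}z\|\leq\veps^2\rho^\ell.$$
We then choose $N=N_m>\ell+m$ such that
\begin{equation}\label{EQN}
\beta_{m-1}\sum_{|t|\leq\ell}\|T^tz\|\leq2^{-m}\veps\rho^{N-\ell},
\end{equation}
and we set $w(t)=\veps\rho^{\min(|t|,4N-|t|)}$ for $t\in\ZZ$. For a bounded sequence $a$ on $\ZZ$, let
$$a^+(t)=a(t-1),\qquad B_ma=\sum_{|t|\leq\ell}a(t)T^tz,\qquad Va=B_ma\oplus wa\in H_{m-1}\oplus\ell^2(\ZZ).$$
Let $q=q_m$ be a large power of two. Let $E_m\subset\ell^2(\ZZ)$ consist of the products $wa$, where $a$ is a linear combination of the sequences $(\lambda^{-t})_t$, $\lambda\in F_m$. We define $T(wa)=C_m(wa)\oplus D_m(wa)$, where $D_m(wa)=wa^+$ and
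$$C_m(wa)=B_ma^+-TB_ma=a(-\ell-1)T^{-\ell}z-a(\ell)T^{\ell+1}z.$$
Then $\|D_m^{\pm1}\|\leq\rho$, $\|C_m\|\leq\veps$ and $TVa=Va^+$. So $u_\lambda=q^{-1}V\big((\lambda^{-t})_t\big)$ is an eigenvector with eigenvalue $\lambda$. The space $H_m$ is the direct sum of $H_{m-1}$ and of the span of the $u_\lambda$, $\lambda\in F_m$. The associated projection is $R_m(x\oplus wa)=x-B_ma$.

The vectors $V\delta_t$ do not depend on $q$ and their norms are summable. Uniformly in $\omega$,
$$\Psi_m(\omega)=\sum_{t\equiv\omega\bmod q}V\delta_t+O(1/q)\qquad(q\to+\infty).$$
Hence $\|\Psi_m\|_\infty=O(1)$, $\|\Psi_m\|_1=O(1/q)$ and $\Psi_m(0)\to z\oplus\veps\delta_0$. We can therefore choose $q$ so that the second inequality of (a) holds, together with
$$\|\Psi_m\|_2\leq\veps,\qquad\|\Phi_m(0)-y_m\|<2\veps,\qquad\int\exp\Big[\Big(\sum_{j\leq m}\|\Psi_j\|\Big)^2\Big]d\PP<2.$$
The last inequality follows by bounded convergence from the same inequality at rank $m-1$. The open set $O_m=\{\|\Phi_m-y_m\|<2\veps_m\}$ is nonempty. We end the step by choosing $\veps_{m+1}>0$ with
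\begin{equation}\label{EQEPS}
2\veps_{m+1}<\veps_m\PP(O_m),\qquad\beta_m\veps_{m+1}\leq2^{-m},\qquad4N_mL^{2N_m}\veps_{m+1}\leq1.
\end{equation}

\smallskip
\emph{The operator.} On $H=K\oplus\bigoplus_mE_m$, the operator $T=\big(A\oplus\bigoplus_mD_m\big)+\sum_mC_m$ has norm at most $L$. The operator induced on $H/H_m$ is within $2\veps_{m+1}$ of $\bigoplus_{j>m}D_j$. Its spectrum thus lies in an annulus which shrinks to $\TT$ as $m\to+\infty$. Since the spectrum of $T|_{H_m}$ lies in $\TT$, so does that of $T$.

Property (a) is clear. Since $\|\Phi-\Phi_m\|_1\leq2\veps_{m+1}<\veps_m\PP(O_m)$, we have $\|\Phi-y_m\|<3\veps_m$ with positive probability. This gives (b).

\smallskip
\emph{Proof of (c).} Let $Y$ be the set of all $x$ such that, for some integer $r$, the set $\{n\geq0;\ \|T^nx\|\leq r\}$ has a positive natural density. It is Borel and invariant, and it contains the eigenvectors. By Birkhoff's theorem, it has full measure for every invariant measure.

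Let $\pi_m$ be the orthogonal projection onto $H_m$. We have $\|\pi_mT-T\pi_m\|\leq2\veps_{m+1}$. By \eqref{EQEPS}, it follows that $\|\pi_mT^n-T^n\pi_m\|\leq1$ for $0\leq n\leq2N_m$.

Let $x\in Y$, let $r$ be as above and let $m$ be large. We use the notation of step $m$ and we write $wa$ for the component of $x$ in $E_m$. There is $n\in[N,2N]$ with $\|T^nx\|\leq r$. The component of $T^n\pi_mx$ in $E_m$ is $(w(t)a(t-n))_t$, and its norm is at most $r+\|x\|$. For $|t|\leq\ell$, we have $w(t+n)\geq\veps\rho^{N-\ell}$. Hence $|a(t)|\leq(r+\|x\|)\veps^{-1}\rho^{\ell-N}$. By \eqref{EQN}, for all $k<m$,
$$\|R_{k,m}\pi_mx-R_{k,m-1}\pi_{m-1}x\|=\|R_{k,m-1}B_ma\|\leq2^{-m}(r+\|x\|).$$
Thus $\Pi_kx=\lim_mR_{k,m}\pi_mx$ exists for all $k\geq0$, and $\Pi_kx-\pi_kx\to0$ as $k\to+\infty$. Moreover $\Pi_kTx=T\Pi_kx$, because $\|R_{k,m}(\pi_mT-T\pi_m)\|\leq2\beta_m\veps_{m+1}\to0$. Finally, $\Pi_kx-\Pi_{k-1}x=(I-R_k)\Pi_kx$ is a linear combination of the $u_\lambda$, $\lambda\in F_k$. Its coefficients are the required $c_\lambda(x)$.

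\smallskip
\emph{Proof of (d).} We have $\sum_{\lambda\in F_m}\|u_\lambda\|^2=\|\Psi_m\|_2^2\leq\veps_m^2$. For $\lambda\in F_j$, the map $R_{k,m}\pi_m$ fixes $u_\lambda$ if $j\leq k$ and kills it if $k<j\leq m$. If $\sum b_\lambda u_\lambda=0$, then
$$\Big\|\sum_{\lambda\in F_1\cup\dots\cup F_k}b_\lambda u_\lambda\Big\|\leq2\beta_m\veps_{m+1}\|b\|_2\xrightarrow{m\to+\infty}0.$$
Eigenvectors with distinct eigenvalues are independent, so $b=0$.
\end{proof}

\subsection{The operator of Theorem \ref{THMCLT}}
Burton and Denker \cite{BD87} showed that every aperiodic system carries some function with a nondegenerate CLT. We shall build such a function on the odometer as a Fourier series, in such a way that it governs the Birkhoff sums of all smooth observables. Smooth systems satisfying the CLT without being weakly mixing can be found in \cite{DDKN22}.

Let $\tau_j=e^{-\sqrt j}$ and let $p_j$ be the least power of two with $p_j\geq\tau_j^{-9/8}$. We need two facts, whose proofs are given after that of the theorem.

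\begin{Fact1}
There are $j_0\geq4$ and numbers $\theta_j\in[\tau_{j+1},\tau_j]\cap p_j^{-1}\ZZ$, $j\geq j_0$, such that any relation $\sum_{i\leq j}n_i\theta_i\in\ZZ$ with integer coefficients and $n_j\neq0$ satisfies $\sum|n_i|>j^{1/3}$.
\end{Fact1}

We set $\lambda_j=e^{2\pi i\theta_j}$, $\xi_j=\chi_{\lambda_j}$ and $\alpha_j=2(\tau_j-\tau_{j+1})^{1/2}$. The notation $Z_n$ is also used for the odometer.

\begin{Fact2}
For every $\gamma\in\CC$, the function $\operatorname{Re}\big(\gamma\sum_j\alpha_j\xi_j\big)$ satisfies the CLT with variance $|\gamma|^2$.
\end{Fact2}

Let $K$ have the orthonormal basis $e$, $(e_j)_{j\geq j_0}$, and define
$$Ae=e,\qquad Ae_j=\lambda_je_j+(\lambda_j-1)\tau_j^{-1/2}e.$$
This operator is bounded because $\sum\tau_j<+\infty$. It is triangular with two unitary diagonal blocks, so its spectrum lies in $\TT$. The vector $e+\tau_j^{1/2}e_j$ is an eigenvector for $\lambda_j$. We apply Proposition \ref{PROPEXT} to
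$$\Phi_0=\sum_j\Theta_j,\qquad\Theta_j=\alpha_j\xi_j\,(e+\tau_j^{1/2}e_j),$$
noting that $\|\Theta_j\|_\infty\leq C\tau_j^{1/2}$. The law $\mu$ of $\Phi$ is ergodic and admissible. Since $\|\Phi\|\leq C+W$, we have $\mathcal C\subset L^2(\mu)$.

Let us prove Theorem \ref{THMCLT}(b). Let $\nu$ be ergodic. The functions $c_\lambda$ and $\langle\Pi_0\cdot,e_j\rangle$ are eigenfunctions, possibly zero, with eigenvalues in $\Gamma$. Let $\mathcal A$ be the invariant $\sigma$-algebra which they generate. Together with $s=\langle\Pi_0\cdot,e\rangle$, they separate the points of $Y$. The function $s\circ T-s$ is $\mathcal A$-measurable by the definition of $A$. Let $s'$ be the least conditional median of $\operatorname{Re}s$ given $\mathcal A$. Then $s'\circ T=s'+\operatorname{Re}(s\circ T-s)$, so $\operatorname{Re}s-s'$ is invariant, hence constant. The same argument applies to $\operatorname{Im}s$. Thus $\mathcal A$ is the whole Borel $\sigma$-algebra modulo $\nu$, and the system has discrete spectrum contained in $\Gamma$. By the Halmos--von Neumann theorem, it is a factor of the odometer.

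\subsection{The central limit theorem}
We prove Theorem \ref{THMCLT}(a). Call a sequence $(h_i)$ in $L^1(\ZZ_2)$ \emph{negligible} if there are numbers $a_i,n_i$ with $\sum a_i\sqrt{n_i}<+\infty$ and
$$\sqrt n\,\|Z_n(h_i)\|_1\leq a_i\min(n,n_i)\quad\textrm{for all }n.$$
By dominated convergence, $\sum_i\|Z_n(h_i)\|_1$ then tends to zero. If $h_i$ has period $n_i$, that is, depends only on $\omega$ modulo $n_i$, the displayed inequality holds with $a_i=2\|h_i\|_1$.

Let $f\in\mathcal C$. Set $g(x)=Df(x)(e)-iDf(x)(ie)$, so that $Df(x)(ze)=\operatorname{Re}(zg(x))$ for $z\in\CC$, and let $\gamma=\int gd\mu$. We list the terms $\Theta_j$ (of period $p_j$) and $\Psi_m$ (of period $q_m$) by nondecreasing period. All partial sums have norm at most $C+W$. So $f\circ\Phi-f(0)$ is the sum in $L^1$ of the increments of $f$ along these partial sums. Each increment has the period of the term which has just been added.

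The increment due to $\Psi_m$ has $L^1$-norm at most $Ce^{CM_m}\|\Psi_m\|_1$. By Proposition \ref{PROPEXT}(a), these increments form a negligible sequence.

We turn to $\Delta_j=f(X_j+\Theta_j)-f(X_j)$, where $X_j$ is the partial sum preceding $\Theta_j$. We have $\|\Theta_i\|_2\leq Cp_i^{-1/4}\tau_i^{7/32}$ and $\|\Psi_m\|_2\leq(M_m\|\Psi_m\|_1)^{1/2}\leq2^{-m/2}q_m^{-1/4}$. So the $L^2$-norms of the terms of period greater than $P$ add up to at most $CP^{-1/4}$. Let $P_j$ be the largest power of two with $P_j\leq\tau_j^{-1/2}$, and let $X'_j$ be the sum of the terms of period at most $P_j$. Since $P_j<p_j$,
$$\|X_j-X'_j\|_2+\|\Phi-X'_j\|_2\leq C\tau_j^{1/8}.$$
Let $h_j=g(X'_j)-\int g(X_j')d\PP$. On the ball of radius $C+W$, both $Df$ and $D^2f$ are bounded by $Ce^{CW}\in L^2$. Moreover $\|\Theta_j-\alpha_j\xi_je\|\leq C\tau_j$. Taylor's formula and the Cauchy--Schwarz inequality give
$$\Delta_j=\operatorname{Re}(\gamma\alpha_j\xi_j)+\operatorname{Re}(\alpha_j\xi_jh_j)+r_j,\qquad\|r_j\|_1\leq C\tau_j^{5/8}.$$
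The function $r_j$ has period $p_j$ and $\sqrt{p_j}\,\tau_j^{5/8}\leq C\tau_j^{1/16}$. So $(r_j)$ is negligible.

The function $h_j$ has period $P=P_j$ and mean zero, and $\|h_j\|_1\leq C$. Hence
$$G(\omega):=\sum_{t<P}(\xi_jh_j)(\omega+t)=\xi_j(\omega)\sum_{t<P}(\lambda_j^t-1)h_j(\omega+t)$$
satisfies $\|G\|_1\leq C\theta_jP^2$. We also have $G(\omega+P)=\lambda_j^PG(\omega)$, and $|\lambda_j^P-1|\geq4\theta_jP$ because $\theta_jP\leq1/2$. Summing a geometric series, we see that the Birkhoff sums of $\xi_jh_j$ of length $n$ have $L^1$-norm at most $C\min(n,P_j)$. In particular, this function has mean zero. Since $\alpha_j\sqrt{P_j}\leq C\tau_j^{1/4}$, the sequence $(\operatorname{Re}(\alpha_j\xi_jh_j))$ is negligible.

Altogether, $Z_n(f\circ\Phi)-Z_n\big(\operatorname{Re}(\gamma\sum\alpha_j\xi_j)\big)$ tends to zero in $L^1$. Fact 2 completes the proof of Theorem \ref{THMCLT}.

\begin{proof}[Proof of Fact 1]
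We choose the $\theta_j$ inductively. With $D=\lfloor j^{1/3}\rfloor$, at most $D^2(2j+1)^D$ values of $\theta_j$ are forbidden. For large $j$, there are at least $e^{\sqrt j/8}/(3\sqrt j)-1$ candidates. This is more than the number of forbidden values for all $j\geq j_0$, if $j_0$ is large enough.
\end{proof}

\begin{proof}[Proof of Fact 2]
The normalized sum is $\sum_j\operatorname{Re}(b_{n,j}\xi_j)$, where $|b_{n,j}|^2=|\gamma|^2\alpha_j^2K_n(\theta_j)$ and
$$K_n(\theta)=\frac{\sin^2(\pi n\theta)}{n\sin^2(\pi\theta)}\leq\min\Big(n,\frac1{4n\theta^2}\Big)\leq\frac1{2\theta}\qquad(0<\theta\leq1/2).$$
For fixed $j$, $b_{n,j}\to0$. Uniformly in $n$, $|b_{n,j}|^2\leq C(\tau_j/\tau_{j+1}-1)$, which tends to zero as $j\to+\infty$. Hence $\max_j|b_{n,j}|\to0$.

Set $\theta(s)=\theta_j$ on $(\tau_{j+1},\tau_j]$. Then $\theta(s)/s$ is bounded below by a positive constant and tends to $1$ as $s\to0$. By dominated convergence,
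$$\sum_j\alpha_j^2K_n(\theta_j)=4\int_0^{n\tau_{j_0}}\frac{K_n(\theta(u/n))}n\,du\longrightarrow4\int_0^{+\infty}\Big(\frac{\sin\pi u}{\pi u}\Big)^2du=2.$$
If the $\xi_j$ were independent and uniform on $\TT$, Lindeberg's theorem and Khintchine's inequalities would show that all moments converge to those of $\mathcal N(0,|\gamma|^2)$. Fix $D$. The terms with $j<D^3$ tend uniformly to zero. By Fact 1, the sum of the other terms has the same moments of order at most $D$ as in the independent case. We conclude by the method of moments.
\end{proof}

\subsection{Removing the eigenvectors}
To prove Theorem \ref{THMUNIQUE}, we pass to a stronger norm. The next lemma shows that this can be done without losing the full support.

\begin{lemma}\label{LEMRENORM}
Let $T\in\LH$ be invertible and let $\mu$ be an invariant measure with full support. For each $m\geq1$, let $(Q_{m,n})_n$ be a sequence of continuous Hilbertian seminorms tending to zero in $\mu$-measure, with $Q_{m,n}(T^{\pm1}x)\leq2Q_{m,n}(x)$. One can choose $Q_m=Q_{m,n_m}$ and a subspace $H'\subset H$ such that $H'$ is a separable Hilbert space for the norm
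$$\|x\|_*^2=\|x\|^2+\sum_mQ_m(x)^2,$$
$T$ is a bounded invertible operator on $H'$, $\mu(H')=1$ and $\mu$ has full support in $H'$.
\end{lemma}

\begin{proof}
Passing to subsequences, we may assume that the vector space
$$X=\{x;\ \lim_nQ_{m,n}(x)=0\textrm{ for all }m\}$$
has full measure. It is then dense. Suppose that $Q_1,\dots,Q_{m-1}$ have been chosen. Let $B_m(a)$ be the open ball with center $a$ and radius $2^{-m}$ for the equivalent norm $(\|x\|^2+\sum_{j<m}Q_j(x)^2)^{1/2}$. Choose a finite set $G_m\subset X$, containing $G_{m-1}$, such that the balls $B_m(a)$, $a\in G_m$, cover a set of measure greater than $1-2^{-m}$. By adding finitely many points at each step, we arrange that $G=\bigcup G_m$ is a vector space over $\mathbb Q[i]$. Let $\delta_m>0$ be the least of the numbers $\mu(B_j(a))$, $j\leq m$, $a\in G_j$. Choose $Q_m$ such that
$$Q_m\leq2^{-m}\textrm{ on }G_m\quad\textrm{and}\quad\mu(Q_m>2^{-m})<2^{-m-1}\delta_m.$$

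The space $\{x;\ \|x\|_*<+\infty\}$ is a Hilbert space containing $G$, on which $T^{\pm1}$ are bounded. Let $H'$ be the closure of $G$ in this space. It is separable and continuously embedded in $H$, so its Borel sets are Borel in $H$.

The set $A_m=\{Q_j\leq2^{-j}\textrm{ for all }j\geq m\}$ has measure greater than $1-2^{-m}\delta_m$. If $a\in G_m$ and $x\in A_m\cap B_m(a)$, then $\|x-a\|_*\leq3\cdot2^{-m}$. By the Borel--Cantelli lemma, $\mu(H')=1$. Each of the sets $A_m\cap B_m(a)$ has positive measure, so $\mu$ has full support in $H'$. Finally, $H'\cap T^{-1}H'$ and $H'\cap TH'$ are closed in $H'$ and have full measure. Hence they are equal to $H'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{THMUNIQUE}]
We apply Proposition \ref{PROPEXT} with $K=\{0\}$, and we let $\mu$ be the law of $\Phi=\sum\chi_\lambda u_\lambda$. By (c), every eigenvector of $T$ is a multiple of some $u_\lambda$, and every ergodic measure gives a factor of the odometer. By (d), no nonzero function is orthogonal to all the functions $\langle\Phi,y\rangle=\sum\langle u_\lambda,y\rangle\chi_\lambda$. So these functions are dense in $L^2(\ZZ_2)$.

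Fix $\lambda\in\Gamma$. Let $h_n=2^n\chi_\lambda\mathbf 1_{2^n\ZZ_2}$, choose $y_n$ with $\|\langle\Phi,y_n\rangle-h_n\|_2\leq1/(2n)$, and set
$$Q^\lambda_n(x)^2=\sum_{t\in\ZZ}4^{-|t|}|\langle T^tx,y_n\rangle|^2.$$
This seminorm is continuous because the spectrum of $T$ lies in $\TT$, and $Q_n^\lambda(T^{\pm1}x)\leq2Q_n^\lambda(x)$. Since $\langle h_n,\chi_\lambda\rangle=1$, we have $Q_n^\lambda(u_\lambda)\geq|\langle u_\lambda,y_n\rangle|\geq1/2$.

On the other hand, $Q^\lambda_n(\Phi(\omega))$ differs from $(\sum_t4^{-|t|}|h_n(\omega+t)|^2)^{1/2}$ by $O(1/n)$ in $L^2$. The latter quantity is at most $2^{-n}$ unless $\omega+t\in2^n\ZZ_2$ for some $|t|\leq2n$. This event has probability at most $(4n+1)2^{-n}$. Hence $Q_n^\lambda\to0$ in $\mu$-measure.

We apply Lemma \ref{LEMRENORM} to these sequences, using each $\lambda\in\Gamma$ for infinitely many $m$. Then $\|u_\lambda\|_*=+\infty$ for all $\lambda$. So $T$ has no eigenvector in $H'$, hence no nonzero periodic point in $H'$. The measure $\mu$ is ergodic and has full support in $H'$. Any ergodic measure on $H'$ is an ergodic measure on $H$, so it gives a factor of the odometer. Since the proper subgroups of $\Gamma$ are finite, such a factor is either finite or isomorphic to the odometer. In the first case, the measure is carried by a periodic orbit and is equal to $\delta_0$.
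\end{proof}

\section{Further remarks}

\subsection{Direct sums}
The condition of Theorem \ref{THMERG} is stable under direct sums. So $T\oplus T$ has an ergodic admissible measure whenever $T$ has one. For the operator of Theorem \ref{THMCLT}, such a measure is never of the form $\nu\otimes\nu$.

\subsection{The central limit theorem for general measures}
By Theorem \ref{THMCLT}, the word ``Gaussian'' cannot be replaced by ``ergodic'' in Theorem \ref{THMGAUSS}(iii).

\begin{question}
Which operators have an ergodic admissible measure for which every polynomial satisfies the CLT?
\end{question}

\subsection{Other systems and other spaces}
The proof of Theorem \ref{THMUNIQUE} uses that the odometer is isomorphic to each of its infinite factors. The proof of Theorem \ref{THMMAIN} uses the Hilbert structure of $H$ in \eqref{EQE}.

\begin{question}
Which systems can replace the odometer in Theorem \ref{THMUNIQUE}? Is there a version of Theorem \ref{THMERG} for Banach spaces of cotype $2$?
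\end{question}

\end{document}
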